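# Statistical and Computational Limits of Manifold Adaptivity: Laplacian Eigenmaps under High-Dimensional Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Sobolev regression on an unknown $m$-dimensional manifold of reach about $\tau$. There are $N$ design points, of which $n$ are labeled. They are observed in $\mathbb R^D$ with Gaussian noise of variance $\sigma^2$ per coordinate. Put $V=\tau^{-m}$ and $\kappa=\sigma^4D/\tau^4$. For $D\ge N$ we determine the phase diagram of this problem up to logarithmic factors. If $N\lesssim V\max\{1,\kappa\}$, no estimator is consistent. Above this threshold we find the minimax rate for every integer smoothness, and show that regression with Laplacian Eigenmaps attains it when run on a landmark embedding of the data. The procedure takes polynomial time if $\kappa\ll1$ or $N\gg\kappa V^2$. In the remaining range, $\kappa\gg1$ and $\kappa V\ll N\ll\kappa V^2$, we prove that every low-degree polynomial estimator is inconsistent. Within the low-degree framework, manifold adaptivity therefore has a statistical–computational gap, and enough unlabeled data close it.

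## 1 Introduction

Laplacian Eigenmaps (LE) (Belkin and Niyogi, 2003) builds regression features from the design points alone. The resulting regression method has three steps.

1. Connect nearby design points by weighted edges.
2. Compute the $K$ eigenvectors of the graph Laplacian with the smallest eigenvalues.
3. Regress the observed responses on these eigenvectors by least squares.

Green, Balakrishnan and Tibshirani (2021) call this method PCR-LE and prove that it is *manifold adaptive*. If the design lies on an $m$-dimensional manifold and the regression function has Sobolev smoothness $s\le3$, its in-sample error is of order $n^{-2s/(2s+m)}$, whatever the ambient dimension.

That theorem places the points exactly on the manifold and lets the constants depend on the manifold. We ask when manifold adaptivity is possible without these two idealizations, and at what cost in data and computation. Our model is
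$$
X_i=\Phi(T_i)+\sigma\xi_i\quad(i\le N),\qquad Y_i=f_0(T_i)+w_i\quad(i\le n).\tag{1}
$$
The latent points $T_i$ are drawn from a density $p$ on an $m$-dimensional manifold, and $\Phi$ is an unknown embedding into $\mathbb R^D$. The variables $T_i$, $\xi_i\sim N(0,I_D)$ and $w_i\sim N(0,1)$ are all independent. The case $N=n$ is supervised regression.

**Folding and noise.** The embedded manifold may bend, and come close to itself, at a small scale $\tau$. It then consists of about $V=\tau^{-m}$ nearly flat patches, and a learner must find out which patches are adjacent. Noise perturbs each squared distance by about $\sigma^2\sqrt D$, on top of a constant shift. The square of the ratio of this perturbation to $\tau^2$ is $\kappa=\sigma^4D/\tau^4$. When $\kappa\gg1$, a single distance no longer reveals whether two points share a patch.

### 1.1 Main contributions

Two quantities govern the risk. For $0<u\le1$, define
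$$
\psi_n(u)=\min\Big\{n^{-\frac2{2+m}},\ u^2(nu^{m+2})^{-\frac{2s}{2s+m}}\Big\},\qquad
\delta(u)^2=\sigma^2+\frac{\sigma^4D}{Nu^{m+2}}.\tag{2}
$$
The first, at $u=\tau$, is the rate available when the latent points are known. It equals $n^{-2/(2+m)}$ if $s=1$, and $n^{-2s/(2s+m)}$ if $\tau=1$. The second is an effective noise level.

**Statistical limits.** The following hold up to logarithmic factors, for all $D\gtrsim\log(e/\tau)$.

- If $\delta(\tau)\ge\tau$ or $N\le V$, the minimax risk is bounded away from zero (Theorem 1).
- Otherwise it is $\psi_n(\tau)+\delta(\tau)^2$. It is attained by PCR-LE on a graph built from a landmark embedding (Theorems 1 and 2).

**Computational limits.** The first stage of this estimator is an exhaustive search.

- The search can be replaced by raw distances if $\kappa\ll1$, or by principal components if $V\delta(\tau)^2\ll\tau^2$. The rate is unchanged (Theorem 3).
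- If $\kappa\gg\max\{1,N/V^2\}$, every estimator that is a polynomial of polylogarithmic degree in the covariates has risk bounded away from zero (Theorem 4).

For $D\ge N$ these results leave no gap, as Table 1 shows.

| Regime | Minimax risk | Computation |
|---|---|---|
| $N\lesssim V\max\{1,\kappa\}$ | constant | no method is consistent |
| $\kappa\gg1$ and $\kappa V\ll N\ll\kappa V^2$ | $\psi_n(\tau)+\delta(\tau)^2$ | low-degree polynomials are inconsistent |
| $N\gg V$, and $\kappa\ll1$ or $N\gg\kappa V^2$ | $\psi_n(\tau)+\delta(\tau)^2$ | attained in polynomial time |

*Table 1. Phases for $D\ge N$, with logarithmic factors suppressed. Corollary 1 is the precise statement.*

**Perspective: using a manifold versus locating it.** Our landmarks are averages of $q\approx N/V$ observations. They carry noise of norm about $\sigma\sqrt{D/q}$, which can be far larger than $\tau$ throughout the successful regimes. We never recover the manifold or the clean points. Landmark noise is nearly orthogonal to the manifold and to every fresh observation, so the landmarks are useful for comparisons even though they are poor estimates.

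### 1.2 Related work

**Regression on noiseless manifolds.** Rosa and Rousseau (2024) extend the guarantees of Green et al. to every Hölder smoothness, up to logarithms. Bickel and Li (2007) and Lafferty and Wasserman (2007) show that unlabeled data do not improve the rate on a fixed manifold. Niyogi (2013) constructs complicated manifolds on which they do. Moscovich, Jaffe and Nadler (2017) attain the Lipschitz rate given enough unlabeled points. Our results say how many such points are necessary and sufficient, with or without noise.

**Noisy point clouds.** El Karoui and Wu (2016), Ding and Wu (2020), and Ageev and Aizenbud (2026) study the stability of graph Laplacians under noise. Remedies include local averaging (García Trillos, Sanz-Alonso and Yang, 2019), landmark diffusion (Shen and Wu, 2020) and PCA (Tong, Wang and Wang, 2023). Averaging over clusters also drives recent work on denoising distances (Fefferman, Marty and Ren, 2025; Huang, Jiradilok and Mossel, 2026). Our estimator draws on these ideas. Fan and Gu (2024) obtain minimax rates when the covariates follow a linear factor model. We know of no earlier work giving the statistical or the computational threshold for regression in terms of the reach.

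**Computational gaps.** The closest result is that of Even, Giraud and Verzelen (2024) on clustering Gaussian mixtures. With $V$ clusters and squared separation $\tau^2/\sigma^2$, their two thresholds have the same form as ours. The term $\sigma^4D$ appears in earlier clustering bounds (Giraud and Verzelen, 2019). A manifold, however, has no separated clusters, and regression needs every patch to be found and then resolved at scales far below $\tau$.

Our low-degree bound uses the cumulant method of Schramm and Wein (2022), with the conditioning device of Even, Giraud and Verzelen (2025). Mao, Wein and Zhang (2023) find a related gap for planted dense cycles. Kiani, Wang and Weber (2024) prove hardness on manifolds that comes from a complicated target function. In our hard instances the target is fixed and known.

**Roadmap.** Section 2 defines the model and the estimator and gives the minimax lower bound. Section 3 gives the matching upper bound, and Section 4 treats computation. The proofs are in the appendices.

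**Notation.** We write $|\cdot|$ for Euclidean norm or cardinality, $\|\cdot\|$ for the $L^2$ norm of a function or the operator norm of a matrix, and $L=\log(eN)$. Constants $c,C>0$ depend only on the latent manifold, on $s$ and $B$ below, and on the kernel $\eta$. They never depend on $n,N,D,\sigma$ or $\tau$. In hypotheses, $c$ is sufficiently small and $C$ sufficiently large.

## 2 Preliminaries

### 2.1 Regression on a noisy, folded manifold

Fix a closed connected smooth Riemannian manifold $\mathcal T$ of dimension $m$ and volume one, with geodesic distance $d$. Fix an integer $s\ge1$ and a constant $B\ge B_0(\mathcal T,s)$. Let $0<\tau\le1$, $\sigma\ge0$ and $1\le n\le N$.

**Definition 1 (Design).** The embedding $\Phi:\mathcal T\to\mathbb R^D$ satisfies $|\Phi|\le B$ and
$$
|\nabla^j\Phi|\le B\tau^{1-j}\quad(1\le j\le s+1),\qquad
|\Phi(t)-\Phi(t')|\ge B^{-1}\min\{d(t,t'),\tau\}.
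$$
The density satisfies $B^{-1}\le p\le B$, and $|\nabla^jp|\le B\tau^{-j}$ for $1\le j\le s-1$.

Thus $\mathcal M=\Phi(\mathcal T)$ is intrinsically comparable to $\mathcal T$, and its reach is at least of order $\tau$. We write $Z_i=\Phi(T_i)$.

**Definition 2 (Sobolev ball).** The regression function satisfies $\|f_0\|\le1$, and $\|\nabla^jf_0\|\le\tau^{1-j}$ for $1\le j\le s$.

For $s=1$ or $\tau=1$ this is an ordinary Sobolev ball. In general the higher derivatives of $f_0$ may grow like those of the coordinates of $\Phi$.

As in Green et al., loss is measured in sample. With the supremum taken over Definitions 1 and 2, let
$$
R(\hat f)=\sup_{\Phi,p,f_0}\mathbb E\Big[\frac1n\sum_{i\le n}\big(\hat f_i-f_0(T_i)\big)^2\Big],\qquad R^*=\inf_{\hat f}R(\hat f).
$$

### 2.2 PCR-LE on a landmark embedding

Split the indices into three fixed folds $I_1,I_2,I_3$ whose sizes differ by at most one. We describe the estimates for the labeled points of $I_3$. The others are obtained by rotating the folds. The method has parameters $r,q,\varepsilon,K$.

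**Step 1: coarse neighborhoods.** From the covariates in $I_1\cup I_2$, compute a set $U_j\subset I_2$ for each $j\in I_2$. The aim is that
$$
\{i\in I_2:|Z_i-Z_j|\le r/20\}\subset U_j\subset\{i\in I_2:|Z_i-Z_j|\le r\}\quad\text{for all }j\in I_2.\tag{3}
$$
Sections 3.1 and 4.1 give three rules for this step.

**Step 2: landmark embedding.** Let $\nu_j$ be the average of $X_i$ over any $q$ elements of $U_j$. If some $U_j$ is too small, return $\hat f=0$. Otherwise define
$$
\pi_j(x)=\frac{e^{-|x-\nu_j|^2/r^2}}{\sum_{l\in I_2}e^{-|x-\nu_l|^2/r^2}},\qquad
\Psi(x)=r\big(\sqrt{\pi_j(x)}\big)_{j\in I_2}.
$$

**Step 3: PCR-LE.** Fix a smooth $\eta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1/2]$ and $0$ on $[1,\infty)$. On $I_3$ form the weights and Laplacian
$$
W_{ij}=\eta\Big(\frac{|\Psi(X_i)-\Psi(X_j)|}{\varepsilon}\Big),\qquad
(Au)_i=\frac1{|I_3|\varepsilon^m}\sum_{j\in I_3}W_{ij}(u_i-u_j).
$$
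Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $A$. Regress the responses in $I_3$ on the labeled entries of the first $K$ eigenvectors, and return the fitted values. The points are randomly reordered before the eigendecomposition, so that ties do not favor any index.

### 2.3 Minimax lower bound

**Theorem 1.** *Suppose $D\ge C\log(e/\tau)$. Then*
$$
R^*\ge c\big(\psi_n(\tau)+\min\{\delta(\tau),\tau\}^2\big).
$$
*Moreover, $R^*\ge c$ if $\delta(\tau)\ge\tau$ or $N\tau^m\le1$.*

The second statement is much stronger than the first when $\tau$ is small. Once the effective noise reaches $\tau$, a point cannot be assigned to its patch. Patches that are close in $\mathbb R^D$ may be far apart on $\mathcal T$.

## 3 Minimax Optimality of PCR-LE

### 3.1 Estimation down to the statistical threshold

We tune the method as follows, for suitable constants $c_0,c_1,C_0,C_1$.

**(P1)** Let $r=\tau/\big(C_0\sqrt{\log(e/\tau)}\big)$, $\ \Delta=\sqrt L\,\delta(r)$ and $h=(n\psi_n(r))^{-1/m}$. Take
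$$
q=\lfloor c_0Nr^m\rfloor,\qquad K=\min\{\lceil h^{-m}\rceil,|I_3|\},\qquad \varepsilon=\max\big\{c_1\min\{h,r\},\,C_1\Delta\big\}.
$$

**The search rule.** Let $\rho_l=2B\,2^{-l}$, and choose $J$ with $r/12<\rho_J\le r/6$. Split $I_1$ into nearly equal blocks $0,\dots,J$, and put $q'=\lfloor cNr^m/L\rfloor$. For a set of indices $S$, let $\nu_S$ be the average of $X_i$ over $S$. We build lists $\mathcal L_l$ of $q'$-subsets of block $l$, starting from a list $\mathcal L_0$ with one arbitrary subset.

1. Given $\mathcal L_l$, put $e_S(x)=|x-\nu_S|^2-\min_{S'\in\mathcal L_l}|x-\nu_{S'}|^2$ for $S\in\mathcal L_l$. Let $U(S)$ be the set of $i$ in block $l+1$ with $e_S(X_i)\le5\rho_l^2$. When $l=J$, use $I_2$ in place of block $l+1$.
2. If $l<J$, choose for each $S$ a maximal family of $q'$-subsets of $U(S)$ such that any two distinct members satisfy
$$|\nu_{S'}-\nu_{S''}|^2-\sigma^2D|S'\triangle S''|/q'^2>\rho_l^2/32.$$
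Let $\mathcal L_{l+1}$ be the union of these families.
3. For $j\in I_2$, set $U_j=U(S)$, where $S\in\mathcal L_J$ minimizes $|X_j-\nu_S|$.

**Theorem 2.** *Suppose $Nr^m\ge CL^2$ and $L^3\delta(r)^2\le cr^2$. With the search rule and (P1),*
$$
R(\hat f)\le C\big(\psi_n(r)+L\,\delta(r)^2\big).\tag{4}
$$

Since $\tau/r\le C\sqrt L$, the hypotheses and the conclusion match Theorem 1 up to powers of $L$. Some remarks:

- *An abrupt transition.* As $\delta(\tau)$ grows to within a logarithmic factor of $\tau$, its contribution to the risk stays below $\tau^2$. At $\delta(\tau)=\tau$ the risk is already of constant order.
- *The value of unlabeled data.* Suppose $\sigma^2\ll\min\{\tau^2,\psi_n(\tau)\}$. Up to logarithms, the rate $\psi_n(\tau)$ is attainable exactly when
$$N\gtrsim V\max\{1,\ \kappa,\ \kappa\tau^2/\psi_n(\tau)\}.$$
For example, let $\tau=1$, $\sigma^2=1/n$ and $D=n^3$. No supervised estimator is consistent, while $N=n^2$ gives the rate $n^{-2s/(2s+m)}$.
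- *The term $\sigma^2$.* This term is present because the target is $f_0(T_i)$. Even a known manifold determines $T_i$ only to within $\sigma$.

### 3.2 Analysis of PCR-LE

There is one proposition for each step. All three assume (P1) and $Nr^m\ge CL^2$. "With high probability" means with probability at least $1-C/N$.

**Coarse neighborhoods.** There are exponentially many candidate averages, too many for a union bound against a fresh point. At each scale, however, Maurey's argument shows that only polynomially many of them are well separated. Halving the scale repeatedly keeps the list short.

**Proposition 1.** *If $L^3\delta(r)^2\le cr^2$, the search rule satisfies (3) with high probability.*

**The landmark embedding.** The map $\Psi$ replaces noise of norm $\sigma\sqrt D$ by noise of norm at most $C\Delta$, and it preserves the smooth structure.

**Proposition 2.** *Suppose $\Delta\le cr$ and (3) holds with high probability. Then with high probability $F=\Psi\circ\Phi$ satisfies*
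$$
|\nabla^kF|\le Cr^{1-k}\quad(1\le k\le s),\qquad |F(t)-F(t')|\ge c\min\{d(t,t'),r\}.\tag{5}
$$
*Given these folds and the latent points, with high probability*
$$
\max_{i\in I_3}|\Psi(X_i)-F(T_i)|\le C\Delta.\tag{6}
$$

**Bias on the graph.** Here we follow Green et al. in bounding the bias by a power of the Laplacian divided by an eigenvalue, which requires no convergence of eigenvectors. Let $\Pi$ be the projection onto the first $K$ eigenvectors, and let $\mathbf f=(f_0(T_i))_{i\in I_3}$.

**Proposition 3.** *Under the hypotheses of Proposition 2, there is an event $\mathcal E$, invariant under permutations of $I_3$, such that $\mathbb P(\mathcal E^c\mid T_i)\le C/N$ for each $i\in I_3$ and*
$$
\mathbb E\big[\mathbf 1_{\mathcal E}\,|(I-\Pi)\mathbf f|^2\big]\le C|I_3|\big(\psi_n(r)+\Delta^2\big).
$$

## 4 Computational Limits

### 4.1 Upper bounds

Only Step 1 is expensive. There are two efficient substitutes for the search rule.

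**The distance rule.** Take $U_j=\{i\in I_2:|X_i-X_j|^2-2\sigma^2D\le r^2/2\}$.

**The PCA rule.** Let $\mathbf X$ be the matrix with rows $X_i$, $i\in I_1$, and let $G=\mathbf X\mathbf X^\top-\sigma^2D\,I$. Let $(g_k,v_k)_{k\le k_*}$ be the eigenpairs of $G$ with $g_k>\lambda_*:=c_*Nr^{m+2}$. Take
$$
Px=\big(g_k^{-1/2}\langle\mathbf X^\top v_k,x\rangle\big)_{k\le k_*},\qquad U_j=\{i\in I_2:|P(X_i-X_j)|\le r/2\}.
$$

**Theorem 3.** *Assume (P1) and $Nr^m\ge CL^2$. The bound (4) holds with the distance rule if $L^2\sigma^4D\le cr^4$. It holds with the PCA rule if $(r^{-m}+L)\,\delta(r)^2\le cr^2$. Both estimators take time polynomial in $N$ and $D$.*

### 4.2 Lower bound

Say that an estimator has *degree $k$* if, for each value of $(Y_1,\dots,Y_n)$, every $\hat f_i$ is a polynomial of degree at most $k$ in the entries of $X_1,\dots,X_N$. Its dependence on the responses is unrestricted. Failure at polylogarithmic degree is a standard form of evidence for computational hardness (Schramm and Wein, 2022). It is not a proof of hardness for all algorithms.

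**Theorem 4.** *Let $k\ge2$ and $D\ge C(k+\log(e/\tau))$. If*
$$
\kappa\ge Ck^{10}\max\{1,N/V^2\},
$$
*then every estimator of degree $k$ has $R(\hat f)\ge c$.*

Together the four theorems give Table 1.

**Corollary 1.** *There is a constant $a$ such that the following hold whenever $N\ge C$ and $D\ge\max\{N,C\log(e/\tau)\}$.*

1. *If $N\le V\max\{1,\kappa\}$, then $R^*\ge c$.*
2. *If $N\ge L^aV\max\{1,\kappa\}$, then $c\le R^*/(\psi_n(\tau)+\delta(\tau)^2)\le L^a$.*
3. *If in addition $\kappa\le L^{-a}$ or $N\ge L^a\kappa V^2$, this upper bound is attained in polynomial time.*
4. *If $2\le k\le cN$ and $\kappa\ge Ck^{10}\max\{1,N/V^2\}$, every estimator of degree $k$ has risk at least $c$.*

For instance, take $n=N=D$ and $V=\kappa=N^{2/5}$. The minimax risk tends to zero polynomially fast, yet no estimator of degree $N^{1/100}$ is consistent. The gap is thus present in ordinary supervised regression.

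### 4.3 Analysis

Theorem 3 follows from Propositions 2 and 3 and the next result.

**Proposition 4.** *Under the respective hypotheses of Theorem 3, the distance rule and the PCA rule satisfy (3) with high probability.*

Theorems 1 and 4 use the same prior, a Gaussian process embedding with correlation length $\tau$, as in the latent variable model of Lawrence (2005). Under this prior, a point interacts with only about $N/V$ others, which gives the statistical threshold. A polynomial must sum over all $N$ possible partners and pays a factor $V^{-2}$ for each, which gives the computational one.

## 5 Discussion

Manifold adaptivity survives strong folding and noise of very large norm, provided there are enough design points. Graph Laplacian eigenvectors remain optimal features whenever accurate regression is possible, once the graph is built suitably. The computational obstacle lies entirely in forming coarse neighborhoods. Several questions remain.

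- *Moderate dimension.* The statistical results cover all $D\gtrsim\log(e/\tau)$, but we show that Theorems 3 and 4 match only for $D\ge N$.
- *Logarithms and tuning.* We have not optimized the logarithmic factors. Our tuning uses $\sigma$, $\tau$, $s$ and the constants of the model.
- *Other noise and other tasks.* We treat isotropic Gaussian noise and in-sample estimation. Correlated noise and goodness-of-fit testing are left open.

## Appendix A. Concentration

In Appendices A–D we assume $Nr^m\ge CL^2$, so that $\log(e/\tau)\le CL$. By enlarging constants, each concentration bound can be made to fail with probability at most $N^{-3}$. We may therefore intersect $O(N)$ of them.

For a set of indices $S$, let $\nu_S,\mu_S,\bar\xi_S$ be the averages of $X_i,Z_i,\xi_i$ over $S$.

**Lemma 1.** *The following hold with high probability.*

*(a) Let $I$ be a fixed index set, and let $u\le1$ satisfy $|I|u^m\ge CL$. For all $t\in\mathcal T$ and $u\le u'\le1$, the number of $i\in I$ with $d(T_i,t)\le u'$ lies between $c|I|u'^m$ and $C|I|u'^m$. This remains true conditionally on any one $T_i$.*

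*(b) For all $i\in I_1\cup I_2$, all $t,t'$ and $1\le k\le s$,*
$$
|\langle\xi_i,\nabla^k\Phi(t)\rangle|\le C\sqrt L\,\tau^{1-k},\qquad
|\langle\xi_i,\Phi(t)-\Phi(t')\rangle|\le C\sqrt L\,|\Phi(t)-\Phi(t')|.
$$

*(c) For all $q$ and all $q$-subsets $S,S'$ of $I_1\cup I_2$,*
$$
\Big||\bar\xi_S|^2-\frac Dq\Big|+\Big||\bar\xi_S-\bar\xi_{S'}|^2-\frac{D|S\triangle S'|}{q^2}\Big|\le C\Big(\sqrt{DL/q}+L\Big).
$$

*Proof.* Part (a) is Chernoff's inequality, applied at dyadic radii and at the points of a net of mesh $cu$.

For (b), consider the Gaussian process $\tau^{k-1}\langle\xi_i,\nabla^k\Phi(t)(v_1,\dots,v_k)\rangle$, indexed by $t$ and unit tangent vectors. Its variance is bounded, and it is $C/\tau$-Lipschitz in $L^2$ on a fixed compact finite-dimensional index set. Dudley's bound and Gaussian concentration give the first inequality.

If $d(t,t')\le\tau$, the second inequality follows by integrating the first along a geodesic. A union bound gives it for all pairs in a $\tau$-net. For a general pair with $d(t,t')>\tau$, move both points to the net. This costs $C\sqrt L\,\tau\le C\sqrt L\,|\Phi(t)-\Phi(t')|$.

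For (c), both squared norms are $\chi^2_D$ variables multiplied by at most $2/q$. Apply the bound $\mathbb P(|\chi_D^2-D|>2\sqrt{Dx}+2x)\le2e^{-x}$ of Laurent and Massart (2000) with $x=CqL$, and sum over at most $N^{2q}$ pairs. ∎

Put $\Delta_q^2=L\big(\sigma^2+\sigma^4D/(qr^2)\big)$.

**Lemma 2.** *Suppose Lemma 1(b,c) holds and $\Delta_q\le r$. Let $S,S'$ be $q$-subsets of a set whose points $Z_i$ have diameter at most $b$. For every $z\in\mathcal M$,*
$$
\big||z-\nu_S|^2-\sigma^2D/q-|z-\mu_S|^2\big|\le C\Delta_q(|z-\mu_S|+b+r),\tag{A.1}
$$
$$
\sigma\sqrt L\,|z-\nu_S|\le C\Delta_q(|z-\mu_S|+r),\tag{A.2}
$$
$$
\big||\nu_S-\nu_{S'}|^2-\sigma^2D|S\triangle S'|/q^2-|\mu_S-\mu_{S'}|^2\big|\le C\Delta_q(b+r).\tag{A.3}
$$

*Proof.* We have $\sigma\sqrt L\le\Delta_q$ and $\sigma^2(\sqrt{DL/q}+L)\le2\Delta_qr$. Substitute $\nu_S=\mu_S+\sigma\bar\xi_S$ and expand. Lemma 1(c) controls the terms quadratic in the noise, and gives $|\bar\xi_S|^2\le C(D/q+L)$, which proves (A.2). For the cross terms, write $z-\mu_S$ and $\mu_S-\mu_{S'}$ as averages of differences of points of $\mathcal M$, and use Lemma 1(b). ∎

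## Appendix B. Coarse neighborhoods

### B.1 Proof of Proposition 1

There are $J+1\le CL$ blocks. By Lemma 1(a), every block has at least $q'$ points $Z_i$ within $r/48$ of any $z\in\mathcal M$. The hypothesis makes $\sqrt L\,\Delta_{q'}/r$ as small a constant as we wish.

With $k_0=10^4$, we prove the following by induction on $l$.

1. Every $z\in\mathcal M$ is within $\rho_l$ of some $\mu_S$ with $S\in\mathcal L_l$.
2. For each $S\in\mathcal L_l$, the points $Z_i$, $i\in S$, have diameter at most $12\rho_l$.
3. $|\mathcal L_l|\le N^{k_0l}$.

These hold for $l=0$. Assume them for $l$, and write $\rho=\rho_l\ge r/12$.

*Locating fresh points.* Let $i$ belong to the next block, or to $I_2$ if $l=J$. Then $\xi_i$ is independent of $\mathcal L_l$, and $\log|\mathcal L_l|\le CL^2$. A union bound gives $|\langle\xi_i,Z_i-\nu_S\rangle|\le CL|Z_i-\nu_S|$ for all such $i$ and all $S\in\mathcal L_l$. Put $u=|Z_i-\mu_S|^2$. By (A.1) and (A.2),
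$$
\big||X_i-\nu_S|^2-\sigma^2|\xi_i|^2-\sigma^2D/q'-u\big|\le C\sqrt L\,\Delta_{q'}(\sqrt u+\rho)\le(u+\rho^2)/10.
$$
The two correction terms do not depend on $S$. Subtracting the minimum over $S$ and using property 1, we get
$$
0.9u-1.3\rho^2\le e_S(X_i)\le1.1u+0.2\rho^2.\tag{B.1}
$$
So $U(S)$ contains every fresh $i$ with $|Z_i-\mu_S|\le2\rho$, and only those with $|Z_i-\mu_S|\le\sqrt7\rho$. Its points have diameter at most $6\rho$, which gives property 2 for $l+1$.

*Covering.* By (A.3), the corrected squared distances used by the rule are accurate to within $\rho^2/64$. Hence the means $\mu_{S'}$ in the family chosen from $U(S)$ are more than $\rho/8$ apart. By maximality, the mean of every $q'$-subset of $U(S)$ is within $\rho/4$ of one of them.

Given $z$, choose $S$ with $|z-\mu_S|\le\rho$. The next block has $q'$ points within $\rho/4$ of $z$, and they lie in $U(S)$. Their mean is within $\rho/4$ of $z$, so property 1 holds for $l+1$.

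*Counting.* Average $k_0$ points $Z_i$ drawn with replacement from a subset $S'$ of $U(S)$. The mean squared distance from this average to $\mu_{S'}$ is at most $(6\rho)^2/k_0<(\rho/16)^2$. So $\mu_{S'}$ is within $\rho/16$ of one of at most $N^{k_0}$ such averages. Two members of a family cannot share an average. Each family therefore has at most $N^{k_0}$ members, which gives property 3.

*Conclusion.* At level $J$, the set $S$ chosen for $j\in I_2$ has $e_S(X_j)=0$. By (B.1), $|Z_j-\mu_S|\le1.21\rho_J$. Thus $U_j$ contains all points within $0.79\rho_J\ge r/20$ of $Z_j$, and its diameter is at most $6\rho_J\le r$. ∎

### B.2 Proof of Proposition 4

Let $i\ne j$ lie in $I_2$, and put $v=Z_i-Z_j$.

*Distance rule.* By Lemma 1(b,c), $|X_i-X_j|^2-2\sigma^2D$ differs from $|v|^2$ by at most
$$
C\sigma\sqrt L\,|v|+C\sigma^2(\sqrt{DL}+L)\le(|v|^2+r^2)/10.
$$
This implies (3).

*PCA rule.* Fix a small absolute constant $\gamma$. By Lemma 1(a), every point of $\mathcal M$ is within $\gamma r$ of at least $\bar q=\lfloor c_\gamma Nr^m\rfloor$ points $Z_l$ with $l\in I_1$. Choose $c_*$ so that $2\lambda_*/\bar q\le\gamma^2r^2$.

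Write $\mathbf X=\mathbf Z+\sigma\boldsymbol\Xi$, and let $Q$ project onto the span of $\{Z_l:l\in I_1\cup I_2\}$. Standard Gaussian matrix bounds (Vershynin, 2018, Chapter 4) give
$$
\|\boldsymbol\Xi Q\|\le C\sqrt N,\qquad\|\boldsymbol\Xi\boldsymbol\Xi^\top-DI\|\le C(\sqrt{ND}+N).
$$
The hypothesis $\delta(r)^2\le cr^{m+2}$ then yields $\sigma\|\boldsymbol\Xi Q\|\le\gamma\sqrt{\lambda_*}$ and $\sigma^2\|\boldsymbol\Xi\boldsymbol\Xi^\top-DI\|\le\gamma^2\lambda_*$. With $E=G-\mathbf Z\mathbf Z^\top$ and $[y]=|\mathbf Z^\top y|+\sqrt{\lambda_*}\,|y|$, it follows that
$$
|y^\top Ey'|\le\gamma\,[y]\,[y']\quad\text{for all }y,y'.\tag{B.2}
$$
In particular, no eigenvalue of $G$ is below $-\lambda_*$.

*The signal is preserved.* Let $\mathcal Y$ be the set of $y\in\mathrm{span}(v_1,\dots,v_{k_*})$ with $y^\top Gy\le1$. Then $|Px|=\sup_{y\in\mathcal Y}\langle\mathbf X^\top y,x\rangle$. For $y\in\mathcal Y$ we have $\sqrt{\lambda_*}|y|\le1$, and (B.2) gives $[y]\le3$.

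Approximate $Z_i$ and $Z_j$ each by an average of $\bar q$ nearby rows of $\mathbf Z$. This gives $v=\mathbf Z^\top y'+v'$ with $|v'|\le2\gamma r$ and $\sqrt{\lambda_*}|y'|\le\gamma r$. For $y\in\mathcal Y$,
$$
\langle\mathbf X^\top y,v\rangle=y^\top Gy'-y^\top Ey'+\langle\mathbf Z^\top y,v'\rangle+\sigma y^\top\boldsymbol\Xi Qv.
$$
The last three terms are $O(\gamma(|v|+r))$. The supremum of the first term over $\mathcal Y$ has square $\sum_{k\le k_*}g_k\langle v_k,y'\rangle^2$. This is within $\lambda_*|y'|^2$ of $y'^\top Gy'$, which by (B.2) is within $\gamma[y']^2$ of $|\mathbf Z^\top y'|^2$. Hence
$$
\big||Pv|-|v|\big|\le C\sqrt\gamma\,(|v|+r)\le(|v|+r)/10.
$$

*The noise is reduced.* By (B.2), $|\mathbf Z^\top y|^2\ge\lambda_*|y|^2/2$ on the span of $v_1,\dots,v_{k_*}$. Rounding the latent points to an $r$-net changes $\mathbf Z$ into a matrix of rank at most $Cr^{-m}$, at squared Frobenius distance at most $CNr^2$. Therefore
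$$k_*\le Cr^{-m}+CNr^2/\lambda_*\le Cr^{-m}.$$
Given $\mathbf X$, the vector $\sigma P\xi_i$ has independent Gaussian coordinates with variances $\sigma^2(1+\sigma^2D/g_k)\le C\delta(r)^2$. So $|\sigma P\xi_i|^2\le C(r^{-m}+L)\delta(r)^2\le(r/20)^2$ for all $i\in I_2$.

Altogether $|P(X_i-X_j)|$ is within $|v|/10+r/5$ of $|v|$, which implies (3). ∎

## Appendix C. The landmark embedding

We prove Proposition 2. By (3) and Lemma 1(a), each $U_j$ has at least $q$ elements. Write $\nu_j=\mu_j+\sigma\bar\xi_j$, so that $|\mu_j-Z_j|\le r$. Note that $\Delta_q\le C\Delta$. For $z=\Phi(t)$, put
$$
u_j=|z-Z_j|/r,\qquad a_j=\big(|z-\nu_j|^2-\sigma^2D/q\big)/r^2 .
$$
Then $\pi_j(z)$ is proportional to $e^{-a_j}$. By (A.1), $u_j^2/2-C\le a_j\le2u_j^2+C$.

**Size of the weights.** We claim that $\sum_je^{-u_j^2/4}\le CNr^m$. If $d(T_j,t)\le\tau$, then $u_j\ge d(T_j,t)/(Br)$, and we sum over dyadic shells using Lemma 1(a). The other indices contribute at most $Ne^{-\tau^2/(4B^2r^2)}$. This is at most $Nr^m$ when $C_0$ in (P1) is large.

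At least $cNr^m$ indices have $u_j\le B$. Hence $\sum_je^{-a_j}\asymp Nr^m$, and
$$
\sum_j\pi_j(z)e^{u_j^2/4}\le C,\qquad \pi_j(z)\ge\frac c{Nr^m}\quad\text{if }d(T_j,t)\le Cr.\tag{C.1}
$$

**Derivatives.** As a function of $t$, $r^2a_j$ equals $|\Phi-\mu_j|^2-2\sigma\langle\Phi,\bar\xi_j\rangle$ plus a constant. Definition 1, Lemma 1(b) and $\sigma\sqrt L\le r\le\tau$ give $|\nabla^ka_j|\le Cr^{-k}(1+u_j)$ for $1\le k\le s$.

By (C.1), the $k$th derivative of $\log\sum_je^{-a_j}$ is at most $Cr^{-k}$. Therefore $|\nabla^k\sqrt{\pi_j}|\le Cr^{-k}(1+u_j)^k\sqrt{\pi_j}$. Squaring, summing and using (C.1) again proves the first half of (5).

**Lower bound on distances.** Fix $t\neq t'$, and put $v=\Phi(t')-\Phi(t)$ and $H=2B+5$. We first find a point $t''$ with
$$
\langle v,\Phi(t'')-\Phi(t)\rangle\ge Hr|v|.\tag{C.2}
$$
If $|v|\ge Hr$, take $t''=t'$.

Otherwise $d(t,t')\le BHr$, because $r/\tau$ is small. Follow the unit-speed geodesic from $t$ through $t'$ for a length $2BHr$, and call its endpoint $t''$. The image of this geodesic under $\Phi$ has initial speed at least $1/B$ and acceleration at most $B/\tau$. For $C_0$ large, Taylor's theorem gives (C.2).

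Let $\mathcal A$ and $\mathcal A'$ be the sets of $j\in I_2$ with $T_j$ within $r$ of $t$ and of $t''$, respectively. Each has at least $cNr^m$ elements. By (C.1), each of their elements has weight at least $c/(Nr^m)$ at $\Phi(t)$ or at $\Phi(t')$.

Lemma 1(b) gives $\sigma|\langle v,\bar\xi_j\rangle|\le r|v|$. So for $j\in\mathcal A$ and $l\in\mathcal A'$,
$$
\langle v,\nu_l-\nu_j\rangle\ge(H-2B-4)\,r|v|=r|v|.
$$
Now $\log\big(\pi_j(\Phi(t'))/\pi_j(\Phi(t))\big)$ equals $2\langle v,\nu_j\rangle/r^2$ plus a term that does not depend on $j$. Its absolute value is therefore at least $|v|/r$ on all of $\mathcal A$ or on all of $\mathcal A'$. Summing over that set gives
$$|F(t)-F(t')|^2\ge cr^2\min\{1,|v|^2/r^2\}.$$
This proves the second half of (5).

**Noise.** Let $i\in I_3$ and $t=T_i$. Then $\pi_j(X_i)$ is proportional to $\pi_j(Z_i)e^{\zeta_j}$, where $\zeta_j=2\sigma\langle\xi_i,\nu_j-Z_i\rangle/r^2$. Since $\xi_i$ is independent of the landmarks, a union bound and (A.2) give
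$$|\zeta_j|\le C(\Delta/r)(1+u_j)\quad\text{for all }i,j.$$
For $0\le\theta\le1$, let $\pi^\theta$ be the probability vector proportional to $\pi_j(Z_i)e^{\theta\zeta_j}$. By (C.1) its normalizing constant is at least $c$, and
$$
\Big|\frac{d}{d\theta}\sqrt{\pi^\theta}\Big|^2\le\frac14\sum_j\pi_j^\theta\zeta_j^2\le C\Delta^2/r^2.
$$
Integrating in $\theta$ proves (6). ∎

## Appendix D. Graph-dependent error bounds

We prove Proposition 3. Condition on the first two folds and assume (5). We have $\varepsilon\le c_1r$. Also $N\varepsilon^m\ge CL$, because $Nh^m\ge N^{2/(2+m)}$ and $Nr^m\ge CL^2$.

Let $\mathcal E$ be the event that (5) and (6) hold and that Lemma 1(a) holds on $I_3$ down to radius $c\varepsilon$. It has the required symmetry and probability. Let $W^\circ$ and $A^\circ$ be the weights and Laplacian built from the points $F(T_i)$.

Take $c_1$ small and $C_1$ large. On $\mathcal E$, both $W_{ij}$ and $W^\circ_{ij}$ equal $1$ if $d(T_i,T_j)\le c_2\varepsilon$, and vanish if $d(T_i,T_j)\ge C_2\varepsilon$. Moreover $|W_{ij}-W_{ij}^\circ|\le C\Delta/\varepsilon$ and $\|A\|\le C$. We also use the standard inequality (Burago, Ivanov and Kurylev, 2014, Lemma 3.3)
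$$
\mathbb E\big[\mathbf 1\{d(T_1,T_2)\le C_2\varepsilon\}\,(g(T_1)-g(T_2))^2\big]\le C\varepsilon^{m+2}\|\nabla g\|^2.\tag{D.1}
$$
If $K=|I_3|$ there is no bias, so assume $K=\lceil h^{-m}\rceil<|I_3|$.

### D.1 Eigenvalues

On $\mathcal E$, we claim that
$$
\lambda_{K+1}\ge c\min\{\varepsilon^2K^{2/m},1\}.\tag{D.2}
$$
Take a maximal $\varrho$-separated subset of $\mathcal T$, with $\varrho=c_2\varepsilon/10$. Let $Q_a$ be its Voronoi cells, and write $a\sim b$ if $d(a,b)\le4\varrho$. Each cell has a bounded number of neighbors and contains of order $N\varepsilon^m$ points. Points in the same or neighboring cells are joined with weight one. For a vector $u$ with cell averages $\bar u_a$, Jensen's inequality gives
$$
\sum_a\sum_{T_i\in Q_a}(u_i-\bar u_a)^2+N\varepsilon^m\sum_{a\sim b}(\bar u_a-\bar u_b)^2\le Cu^\top Au.
$$

Let $\chi_a$ be a partition of unity with $\chi_a$ supported within $2\varrho$ of $a$ and $|\nabla\chi_a|\le C/\varepsilon$. Put $g=\sum_a\bar u_a\chi_a$. On $Q_a$ we have $|g-\bar u_a|+\varepsilon|\nabla g|\le C\max_{b\sim a}|\bar u_b-\bar u_a|$. Hence
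$$
N\varepsilon^2\|\nabla g\|^2\le Cu^\top Au,\qquad|u|^2\le CN\|g\|^2+Cu^\top Au.
$$
Impose the $K$ linear conditions on $u$ that make $g$ orthogonal to the first $K$ Laplace–Beltrami eigenfunctions of $\mathcal T$. Weyl's law then gives $\|g\|^2\le CK^{-2/m}\|\nabla g\|^2$. The Courant–Fischer theorem yields (D.2).

### D.2 Few labels

Suppose $nr^{m+2}\le1$. Then $h=n^{-1/(2+m)}\ge r$ and $\psi_n(r)=h^2$. By (D.2), $\lambda_{K+1}\ge c\varepsilon^2/h^2$. Using (D.1),
$$
\mathbb E\big[\mathbf 1_{\mathcal E}|(I-\Pi)\mathbf f|^2\big]\le C\frac{h^2}{\varepsilon^2}\,\mathbb E\big[\mathbf 1_{\mathcal E}\,\mathbf f^\top A\mathbf f\big]\le C|I_3|h^2.
$$

### D.3 Many labels

Suppose $nr^{m+2}>1$. Then $h<r$ and $\psi_n(r)=r^2(h/r)^{2s}$. Since $\varepsilon\ge c_1h$, (D.2) gives $\lambda_{K+1}\ge c$. Hence $|(I-\Pi)\mathbf f|\le C|A^s\mathbf f|$ on $\mathcal E$.

We compare $A^s$ with the powers of its population version, as do Green et al. and Rosa and Rousseau. Let
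$$
\mathcal Lg(t)=\varepsilon^{-m}\int\eta\big(|F(t)-F(t')|/\varepsilon\big)\,(g(t)-g(t'))\,p(t')\,dt'.
$$
In each of finitely many coordinate charts,
$$\mathcal Lg(y)=\int_{|v|\le C}k(y,v)\,\big(g(y)-g(y+\varepsilon v)\big)\,dv.$$
Here $k(y,v)$ is the coordinate density at $y+\varepsilon v$, multiplied by $\eta\big(\big|\int_0^1DF(y+\theta\varepsilon v)v\,d\theta\big|\big)$.

The derivatives of $x\mapsto\eta(|x|)$ are bounded independently of the dimension of $x$. So (5) and Definition 1 give $|\partial_y^jk|\le Cr^{-j}$ for $j\le s-1$. Translation by $\varepsilon v$ changes $\partial^jg$ by at most $C\varepsilon\|\partial^{j+1}g\|$ in $L^2$. By Leibniz's rule,
$$
r^j\|\nabla^j\mathcal Lg\|\le C\,\frac\varepsilon r\sum_{l=1}^{j+1}r^l\|\nabla^lg\|\qquad(0\le j\le s-1).
$$
Put $f_k=\mathcal L^kf_0$. Definition 2 gives $r^l\|\nabla^lf_0\|\le r$ for $1\le l\le s$. Iterating the last display, we obtain
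$$
\|f_s\|\le Cr(\varepsilon/r)^s,\qquad\|\nabla f_k\|\le C\quad(0\le k<s).\tag{D.3}
$$

Now identify functions with their values on $I_3$, and telescope:
$$
A^s\mathbf f=f_s+\sum_{k=0}^{s-1}A^{s-1-k}\big[(A-A^\circ)f_k+(A^\circ f_k-\mathcal Lf_k)\big].
$$
The bound on $W-W^\circ$, Cauchy–Schwarz and (D.1) give
$$\mathbb E\big[\mathbf 1_{\mathcal E}|(A-A^\circ)f_k|^2\big]\le C|I_3|\Delta^2.$$
Given $T_i$, the entry $(A^\circ f_k)_i$ is a sum of independent terms with total mean $(1-|I_3|^{-1})\mathcal Lf_k(T_i)$. By (D.1), its mean squared distance from $\mathcal Lf_k(T_i)$ is at most $C\varepsilon^{2-m}/N$. Combining these bounds with (D.3) and $\|A\|\le C$,
$$
\mathbb E\big[\mathbf 1_{\mathcal E}|A^s\mathbf f|^2\big]\le C|I_3|\Big(r^2(\varepsilon/r)^{2s}+\Delta^2+\frac{\varepsilon^{2-m}}N\Big).
$$
Finally, $c_1h\le\varepsilon\le C\max\{h,\Delta\}$ and $\Delta\le r$. The first term in parentheses is therefore at most $C(\psi_n(r)+\Delta^2)$, and the last is at most $Ch^{-m}/n=C\psi_n(r)$. ∎

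## Appendix E. Lower bounds

### E.1 A random embedding

Embed $\mathcal T$ smoothly in a fixed space $\mathbb R^\ell$. Choose a smooth $\chi\ge0$, compactly supported in $(-1,1)^\ell$, with $\sum_{a\in\mathbb Z^\ell}\chi(y-a)^2=1$. Define
$$
\phi(y)=\Big(\ell^{-1/2}\chi(y-a)\,(\cos y_1,\sin y_1,\dots,\cos y_\ell,\sin y_\ell)\Big)_{a\in\mathbb Z^\ell}.
$$
Then $|\phi|=1$ and $\phi$ has bounded derivatives. Near any point, at most $\ell2^{\ell+1}$ of its coordinates are nonzero.

The inner product $\langle\phi(y),\phi(y')\rangle$ is the product of $\ell^{-1}\sum_l\cos(y_l-y'_l)$ and a factor in $[0,1]$ that vanishes when $|y-y'|_\infty\ge2$. Hence $\Gamma(t,t')=\langle\phi(t/\tau),\phi(t'/\tau)\rangle$ satisfies
$$
\Gamma(t,t)=1,\qquad\Gamma(t,t')=0\ \text{ if }d(t,t')\ge C\tau,\qquad|\phi(t/\tau)-\phi(t'/\tau)|\asymp\min\{d(t,t')/\tau,1\}.\tag{E.1}
$$

Only $C\tau^{-\ell}$ coordinates of $\phi(t/\tau)$ matter on $\mathcal T$. Let $\Theta$ have $D$ rows, one column for each of these coordinates, and independent $N(0,1/D)$ entries. Put
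$$\Phi(t)=\tau\,\Theta\,\phi(t/\tau).$$
Let $\mathcal G$ be the event that every set of at most $\ell2^{\ell+2}$ columns of $\Theta$ has singular values in $[1/2,2]$. A union bound gives $\mathbb P(\mathcal G^c)\le e^{-cD}$ when $D\ge C\log(e/\tau)$. On $\mathcal G$, the map $\Phi$ satisfies Definition 1 for a constant $B_0(\mathcal T,s)$.

We take $p\equiv1$. Choose a chart, containing a cube $[0,2a_0]^m$, in which volume is Lebesgue measure. Fix a smooth function $f_*$, bounded by one together with its first $s$ derivatives, that equals $cy_1$ on this cube. It satisfies Definition 2 for every $\tau$.

### E.2 Proof of Theorem 1

We use the inequality $1-\mathrm{TV}\ge\frac12e^{-\mathrm{KL}}$ (Tsybakov, 2009, Chapter 2).

**The term $\psi_n(\tau)$.** Fix an admissible $\Phi$ and reveal all the $T_i$. Let $h=(n\psi_n(\tau))^{-1/m}$. Take of order $h^{-m}$ smooth bumps $0\le g_l\le1$ with disjoint supports, $\|g_l\|^2\asymp h^m$ and $|\nabla^jg_l|\le Ch^{-j}$.

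Let $f_0=b\sum_l\omega_lg_l$, with independent random signs $\omega_l$ and $b=c\sqrt{\psi_n(\tau)}$. Either $h\ge\tau$ and $b=ch$, or $h<\tau$ and $b=c\tau(h/\tau)^s$. In both cases $f_0$ satisfies Definition 2.

Put $N_l=\sum_{i\le n}g_l(T_i)^2$. Given the design, the two values of $\omega_l$ have Kullback–Leibler divergence $2b^2N_l$. So the expected sum of squared errors on bump $l$ is at least $cb^2N_le^{-2b^2N_l}$.

We have $\mathbb EN_l\asymp nh^m\ge1$ and $\mathrm{Var}\,N_l\le\mathbb EN_l$. By the Paley–Zygmund and Markov inequalities, $b^2N_l\asymp1$ with probability at least $c$. Summing over $l$ gives $R^*\ge ch^{-m}/n=c\psi_n(\tau)$.

**The remaining bounds.** Use the random embedding with $f_0=f_*$. Fix $i\le n$ and reveal $T_j$ for all $j\ne i$. For $0<u\le a_0$ and $t\in[0,a_0]^m$, let $t'=t+ue_1$. Let $P_t$ be the law of all observed and revealed variables given $T_i=t$.

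Suppose that $1-\mathrm{TV}(P_t,P_{t'})\ge c$ for all such $t$. Since $|f_*(t)-f_*(t')|=cu$, averaging over $t$ shows that every estimator has $\mathbb P(|\hat f_i-f_*(T_i)|\ge cu)\ge c'$. For $D\ge C\log(e/\tau)$ we have $\mathbb P(\mathcal G^c)\le c'/2$. It follows that $R^*\ge cu^2$.

It remains to compare $P_t$ and $P_{t'}$. The response $Y_i$ contributes at most a constant to their divergence. For $\sigma>0$ we bound the contribution of the covariates in two ways.

First, reveal $\Theta$ as well. By (E.1) the contribution is then
$$\mathbb E|\Phi(t)-\Phi(t')|^2/(2\sigma^2)\le C\min\{u,\tau\}^2/\sigma^2.$$

Second, integrate out $\Theta$. Given the latent points, the $D$ columns of the $N\times D$ data matrix are independent $N(0,\Sigma)$ vectors, where $\Sigma=\sigma^2I+(\tau^2/D)\big(\Gamma(T_j,T_l)\big)_{j,l}$. Let $\Sigma'$ be the same matrix with $t'$ in place of $t$. The symmetrized divergence is
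$$
\frac D2\operatorname{tr}\big[\Sigma'^{-1}(\Sigma-\Sigma')\Sigma^{-1}(\Sigma-\Sigma')\big]\le\frac{D\|\Sigma-\Sigma'\|_F^2}{2\sigma^4}
=\frac{\tau^4}{\sigma^4D}\sum_{j\ne i}\big(\Gamma(t,T_j)-\Gamma(t',T_j)\big)^2.
$$
By (E.1), its expectation is at most $CN\tau^{m+2}\min\{u,\tau\}^2/(\sigma^4D)$.

Taking the smaller of the two bounds gives
$$\mathrm{KL}(P_t,P_{t'})\le C+C\min\{u,\tau\}^2/\delta(\tau)^2.$$
Choose $u=a_0\delta(\tau)$ if $\delta(\tau)\le\tau$, and $u=a_0$ if $\delta(\tau)\ge\tau$. This proves both bounds that involve $\delta(\tau)$.

Finally let $N\tau^m\le1$ and $u=a_0$. The set of points within $C\tau$ of $t$ or $t'$ has volume at most $C_3\tau^m$. If $C_3\tau^m\le1/2$, then with probability at least $e^{-2C_3}$ it contains no other latent point. In that case $\Sigma=\Sigma'$, and only $Y_i$ distinguishes the two laws. Hence $1-\mathrm{TV}\ge c$. If $C_3\tau^m>1/2$, then $n\le2C_3$ and $\psi_n(\tau)\ge c$. ∎

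### E.3 Proof of Theorem 4

We use the following result (Schramm and Wein, 2022, Theorem 2.2). Let $(x,S)$ be a random scalar and a random vector with finite moments, and let $\xi$ be an independent standard Gaussian vector. Every polynomial $g$ of degree at most $k$ satisfies
$$
\mathbb E\big(g(S+\xi)-x\big)^2\ge\mathrm{Var}(x)-\sum_{1\le|\alpha|\le k}\frac{\mathrm{cum}_\alpha^2}{\alpha!}.\tag{E.2}
$$
Here $\alpha$ ranges over multisets of coordinates of $S$, and $\mathrm{cum}_\alpha$ is the joint cumulant of $x$ and those coordinates.

Use the random embedding with $f_0=f_*$, and fix $i\le n$. We apply (E.2) conditionally on $\mathbf Y=(Y_1,\dots,Y_n)$, with $x=f_*(T_i)$ and $S_{jl}=\Phi(T_j)_l/\sigma$.

Given $\mathbf Y$, the $T_j$ are independent. Their densities are bounded by $b_j$, where $b_j=e^{2|Y_j|+1}$ for $j\le n$ and $b_j=1$ otherwise. The $b_j$ are independent and $\mathbb Eb_j^2\le C$. Also $v_0=\mathbb E\,\mathrm{Var}(x\mid\mathbf Y)$ is a positive constant, since it depends only on the law of $(T_i,Y_i)$.

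**Expanding the cumulants.** Given the latent points, $x$ is constant and $S$ is centered Gaussian, with
$$
\mathrm{Cov}(S_{jl},S_{j'l'})=\beta\,\Gamma(T_j,T_{j'})\,\mathbf 1\{l=l'\},\qquad\beta=\frac{\tau^2}{\sigma^2D}.
$$
By the law of total cumulance (Brillinger, 1969), $\mathrm{cum}_\alpha=0$ unless $|\alpha|=2e$ is even. In that case
$$
\mathrm{cum}_\alpha=\beta^e\sum_{\mathcal P}\mathrm{cum}\Big(x,\big(\Gamma(T_j,T_{j'})\big)_{\{(j,l),(j',l)\}\in\mathcal P}\Big).
$$
The sum is over pairings $\mathcal P$ of the entries of $\alpha$ in which paired entries share a column. There are at most $k^e$ such pairings.

Let $\mathcal R$ consist of $i$ and the rows that occur in $\alpha$, and put $v=|\mathcal R|$. Each pairing defines a multigraph on $\mathcal R$ with $e$ edges. If this graph is disconnected, the variables split into two independent groups and their cumulant vanishes. So we may assume it is connected, and then $v\le e+1$.

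**Bounding one cumulant.** Choose a spanning tree rooted at $i$. Expand the cumulant over partitions of its $e+1$ variables, as a combination of products of moments. The absolute values of the coefficients sum to at most $(e+1)^{e+1}\le k^{2e}$.

In each moment, bound $x$ and the non-tree edges by one. By (E.1), bound each tree edge by the indicator that its endpoints are within $C\tau$. Integrate children before their parents. A tree edge with child $j$ then contributes at most $Cb_j\tau^m$.

Every tree edge occurs in exactly one moment of each product, and every $j\in\mathcal R\setminus\{i\}$ is the child of exactly one tree edge. Therefore
$$
|\mathrm{cum}_\alpha|\le k^{3e}\beta^e\prod_{j\in\mathcal R\setminus\{i\}}Cb_j\tau^m,\qquad
\mathbb E\,\mathrm{cum}_\alpha^2\le k^{6e}\beta^{2e}(C/V^2)^{v-1}.
$$

**Summing.** A contributing $\alpha$ uses at most $e$ columns. For given $e$ and $v$, there are at most $N^{v-1}D^e(ve)^{2e}\le N^{v-1}D^ek^{4e}$ such multisets. Since $D\beta^2=1/\kappa$,
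$$
\sum_{1\le|\alpha|\le k}\mathbb E\,\mathrm{cum}_\alpha^2\le\sum_{e\ge1}\sum_{v=1}^{e+1}\Big(\frac{k^{10}}\kappa\Big)^e\Big(\frac{CN}{V^2}\Big)^{v-1}
\le\sum_{e\ge1}\Big(\frac{Ck^{10}\max\{1,N/V^2\}}{\kappa}\Big)^e\le\frac{v_0}2.
$$
By (E.2), the error $\mathrm{err}=\hat f_i-x$ satisfies $\mathbb E\,\mathrm{err}^2\ge v_0/2$ under the prior.

**Restricting to admissible embeddings.** Given the latent points and $\mathbf Y$, the error is a polynomial of degree at most $k$ in the Gaussian variables $(\Theta,\xi)$. Gaussian hypercontractivity (Janson, 1997, Chapter 5) bounds its conditional $L^4$ norm by $3^{k/2}$ times its conditional $L^2$ norm.

By Cauchy–Schwarz, the event $\mathcal G^c$ carries at most a fraction $3^k\,\mathbb P(\mathcal G^c)^{1/2}$ of the conditional second moment. This fraction is at most $1/2$ by the assumption on $D$. Hence $\mathbb E[\mathrm{err}^2\,\mathbf 1_{\mathcal G}]\ge v_0/4$. Averaging over $i\le n$ gives $R(\hat f)\ge v_0/4$. ∎

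## Appendix F. Proof of the main upper bounds

**Proof of Theorems 2 and 3.** Each set of hypotheses implies $\Delta\le cr$. Propositions 1 and 4 give (3) with high probability, so Proposition 3 applies.

Let $I$ be the set of labeled indices in $I_3$. The fitted vector is the projection of the responses onto a subspace of dimension at most $K$, and this subspace is independent of the $w_i$. The variance therefore contributes at most $K$ to the sum of squared errors.

The subspace contains both $0$ and the restriction of $\Pi\mathbf f$ to $I$. Hence
$$
\mathbb E\sum_{i\in I}\big(\hat f_i-f_0(T_i)\big)^2\le K+\sum_{i\in I}\mathbb E\Big[\mathbf 1_{\mathcal E}\big((I-\Pi)\mathbf f\big)_i^2+\mathbf 1_{\mathcal E^c}f_0(T_i)^2\Big],
$$
where $I-\Pi$ denotes the complementary projection as before. The points of $I_3$ are exchangeable. By Proposition 3, each summand is at most $C(\psi_n(r)+\Delta^2+1/N)$.

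Add the three folds and divide by $n$. Since $1/N\le K/n\le2h^{-m}/n=2\psi_n(r)$, we obtain (4). With the distance rule or the PCA rule, the estimator needs only matrix products, exponentials and eigendecompositions of polynomial size. ∎

**Proof of Corollary 1.** We have $\delta(\tau)^2/\tau^2=\sqrt{\kappa/D}+\kappa V/N$. Part 1 follows from Theorem 1, and part 4 from Theorem 4.

In parts 2 and 3 we have $N\ge V$, so $\tau/r\le C\sqrt L$. Replacing $\tau$ by $r$ therefore changes each quantity in (2) by at most a fixed power of $L$. Since $D\ge N$,
$$
\frac{\delta(\tau)^2}{\tau^2}\le\sqrt{\frac{\kappa V}N}+\frac{\kappa V}N,\qquad
\frac{V\delta(\tau)^2}{\tau^2}\le\sqrt{\frac{\kappa V^2}N}+\frac{\kappa V^2}N.
$$
For large $a$, the first inequality verifies the hypotheses of Theorem 2, which with Theorem 1 gives part 2. If $N\ge L^a\kappa V^2$, the second verifies the condition for the PCA rule. If $\kappa\le L^{-a}$, the condition for the distance rule holds. This gives part 3. ∎
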